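\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newcommand\CDH{\ensuremath{\mathsf{CDH}}}
\newcommand\CH{\ensuremath{\mathsf{CH}}}
\newcommand\cont{\mathfrak c}
\newcommand\res{{\restriction}}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Compacta of weight $\cont$]{Countable dense homogeneity and compacta of weight continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that if $\cont\le\omega_2$, then there is a compact countable dense homogeneous (\CDH) space of weight $\cont$. For these values of the continuum this answers a question of Hern\'andez-Guti\'errez, Hru\v{s}\'ak and van Mill. In particular, such spaces exist in the Cohen and Sacks models, which have no $\lambda$-sets of size $\cont$. The same conclusion follows, with no bound on $\cont$, from each of $\cov(\mathcal M)=\cont$, $\cov(\mathcal N)=\cont$ and $\cof(\mathcal N)=\omega_1$. Under the last assumption, every separable first countable zero-dimensional compactum is a retract of a \CDH{} compactum. It follows that under \CH{} a zero-dimensional compactum embeds in a \CDH{} compactum if and only if it is first countable.
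\end{abstract}

\maketitle

\section{Introduction}

A separable space is \emph{countable dense homogeneous} (\CDH) if its autohomeomorphisms act transitively on its countable dense subsets. The name is due to Bennett \cite{bennett}, and a survey can be found in \cite{survey}. By a \emph{compactum} we mean a non-empty compact Hausdorff space.

The Cantor set, the Hilbert cube and the closed manifolds are \CDH{} compacta. Non-metrizable examples are much harder to find. The cube $2^\kappa$ is \CDH{} exactly when $\kappa<\mathfrak p$ (\cite{SZ}, \cite{HZ}), and Medini and Stepr\=ans \cite{MS} have extended the positive half of this to many other products of fewer than $\mathfrak p$ Polish spaces. Arhangel'skii and van Mill \cite{AvM} proved that \CDH{} compacta are first countable if $2^\omega<2^{\omega_1}$, and built a non-metrizable one under \CH. Another \CH{} example, containing no Cantor set, is due to Hern\'andez-Guti\'errez \cite{HG}. The double arrow space $\mathbb A$ is not \CDH{} \cite{AvM}, and neither are $\mathbb A\times2^\omega$ and $\mathbb A^\omega$ \cite{arrow}.

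The first ZFC example was found by Hern\'andez-Guti\'errez, Hru\v{s}\'ak and van Mill \cite{HHvM}. They proved that the space $\mathbb A(Y)$, obtained from the Cantor set by splitting the points of a saturated $\lambda'$-set $Y$, is \CDH. Its weight is $|Y|$. A separable compactum may have weight as large as $\cont$, but every $\lambda$-set has size at most $\omega_1$ in the Cohen model \cite{Miller93} and in the Sacks model \cite{Miller83}. They therefore asked whether ZFC proves the existence of a \CDH{} compactum of weight $\cont$ (see also \cite{HG}).

Here we give a construction which does not use $\lambda$-sets. Our main result, Theorem~\ref{main}, is that \emph{if $\cont\le\omega_2$, then there is a first countable zero-dimensional \CDH{} compactum of weight $\cont$}. The proof splits into two cases, according to the number of certain small closed sets needed to cover a product of finite sets. Neither case puts a bound on $\cont$, so we also obtain examples whenever $\cov(\mathcal M)=\cont$, $\cov(\mathcal N)=\cont$ or $\cof(\mathcal N)=\omega_1$, where $\mathcal M$ and $\mathcal N$ are the meager and null ideals. We do not settle the question in ZFC alone, since we know the two cases to be exhaustive only when $\cont\le\omega_2$.

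In one of the cases we get much more. By Theorem~\ref{retract}, \emph{if $\cof(\mathcal N)=\omega_1$, then every separable first countable zero-dimensional compactum is a retract of a \CDH{} compactum}. This applies to $\mathbb A$ and to its finite and countable powers. It shows that under \CH{} the first countability theorem of \cite{AvM} is the only restriction on the zero-dimensional closed subspaces of \CDH{} compacta.

As in \cite{AvM} and \cite{HG}, our spaces are inverse limits along which a growing group of homeomorphisms is lifted, while a growing set of points is protected from being split (compare also \cite{BB}). In those papers \CH{} ensures that only countably many requirements have to be met at each step. We have to meet any number of them below $\cont$, without any form of Martin's Axiom. We do so by keeping track of the coordinates of a point that each homeomorphism can change.

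\section{Narrow sets}

Let $f$ be a sequence of positive integers. A subset of $\prod_n f(n)$ is \emph{narrow} if it has the form
\[
\{x: x(n)\in s_n\text{ for all }n\in T\},
\]
where $T\subseteq\omega$ is infinite and $|s_n|\le n+1$ for $n\in T$. Let $\kappa(f)$ be the least number of narrow sets that cover $\prod_n f(n)$. This is a variant of the slalom covering numbers of Goldstern and Shelah \cite{GS}, in which $T=\omega$. Consider the following statements.
\begin{itemize}
\item[(A)] $\kappa(f)\le\omega_1$ for every $f$.
\item[(B)] $\kappa(f)=\cont$ for some $f$.
\end{itemize}

\begin{lemma}\label{cases}
${}$
\begin{enumerate}
\item If $\cont\le\omega_2$, then {\rm(A)} or {\rm(B)} holds.
\item If $\cof(\mathcal N)=\omega_1$, then {\rm(A)} holds.
\item If $\cov(\mathcal M)=\cont$ or $\cov(\mathcal N)=\cont$, then {\rm(B)} holds.
\end{enumerate}
\end{lemma}

\begin{proof}
Singletons are narrow, so $\kappa(f)\le\cont$. This gives (1). By Bartoszy\'nski's theorem (see \cite[Section 2.3]{BJ}) there is a family of $\cof(\mathcal N)$ sequences $(s_n)$ with $|s_n|\le n+1$ such that every $x\in\omega^\omega$ satisfies $x(n)\in s_n$ for almost all $n$, for some sequence in the family. This gives (2). For $f(n)=2n+2$ all narrow sets are closed, nowhere dense and null, which gives (3).
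\end{proof}

Throughout, ``almost all'' means ``all but finitely many''.

\section{Lifting homeomorphisms}\label{lifting}

A continuous surjection between compacta is \emph{irreducible} if every non-empty open subset of its domain contains the preimage of a non-empty open set. A composition of two continuous surjections is irreducible if and only if both of them are. A map is \emph{one-to-one over} a set if each point of that set has exactly one preimage. A fiber is \emph{non-trivial} if it has more than one point.

In this section $C$ is a Cantor set and $Q$ is a countable dense subset of $C$.

\begin{definition}
A \emph{move} is a triple $(M,p,g)$, where $p\colon M\to C$ is irreducible and $g\colon M\to C$ is a homeomorphism. The \emph{graph} of an indexed family of moves has vertex set $C$. For each move $(M,p,g)$ of the family and each $m\in M$ with $g(m)\notin Q$, it has an edge from $p(m)$ to $g(m)$.
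\end{definition}

Loops and multiple edges are allowed, and a walk may traverse an edge in either direction. A walk is \emph{reduced} if no step is immediately followed by its reverse. A \emph{cycle} is a closed walk of positive length without repeated edges. Every closed reduced walk of positive length contains a cycle. In a graph without cycles there is at most one reduced walk from one given vertex to another.

\begin{definition}
A \emph{system} consists of a first countable zero-dimensional compactum $X$, an irreducible map $\pi\colon X\to C$ which is one-to-one over $Q$, a set $\Sigma$ with $Q\subseteq\Sigma\subseteq C$ and, for each $\beta$ below some ordinal, a move $(M_\beta,p_\beta,g_\beta)$, a continuous surjection $\rho_\beta\colon X\to M_\beta$ and an autohomeomorphism $\gamma_\beta$ of $X$. We write $X^*$ for the union of the orbits of the points of $\pi^{-1}[\Sigma]$ under the group generated by the $\gamma_\beta$, and we require that
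\begin{itemize}
\item[(S1)] $p_\beta\rho_\beta=\pi$ and $g_\beta\rho_\beta=\pi\gamma_\beta$,
\item[(S2)] $p_\beta[g_\beta^{-1}[Q]]\subseteq\Sigma$, and
\item[(S3)] every non-trivial fiber of $\pi$ is contained in $X^*$.
\end{itemize}
A system $X'$ \emph{extends} $X$ by a continuous surjection $\varphi\colon X'\to X$ if its list of moves extends that of $X$, $\Sigma\subseteq\Sigma'$, $\pi'=\pi\varphi$, $\rho'_\beta=\rho_\beta\varphi$, $\varphi\gamma'_\beta=\gamma_\beta\varphi$, and $\varphi$ is one-to-one over $X^*$.
\end{definition}

A new move is \emph{safe} for a system if, in the graph of the old moves together with the new one, no reduced walk with both ends in $\Sigma$ uses an edge of the new move.

\begin{lemma}\label{extension}
Let $X$ be a system and let $(M,p,g)$ be a safe move with $p[g^{-1}[Q]]\subseteq\Sigma$. Let $\rho\colon X\to M$ be a continuous surjection which is one-to-one over $g^{-1}[Q]$ and satisfies $p\rho=\pi$. Then there is an extension $\varphi\colon X'\to X$ with $\Sigma'=\Sigma$ whose only new move is $(M,p,g)$, with associated map $\rho\varphi$. Moreover,
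\begin{enumerate}
\item the clopen algebra of $X'$ is generated by the images of the sets $\varphi^{-1}[U]$, for $U\subseteq X$ clopen, under the group of $X'$,
\item if $\pi$ is at most two-to-one, then so is $\pi\varphi$, and
\item if $\rho$ is not injective, then neither is $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be the free group with one generator for each $\gamma_\beta$, acting on $X$ in the obvious way. Let $F'$ be the free group with one further generator $t$. Put
\[
X'=\{x\in X^{F'}: x_{uw}=u\cdot x_w\text{ and }\pi(x_{tw})=g\rho(x_w)\text{ for all }u\in F,\ w\in F'\}.
\]
This is a closed subspace of $X^{F'}$, on which $F'$ acts by $(v\cdot x)_w=x_{wv}$. The generators of $F'$ will be the homeomorphisms of the new system. Let $\pr_w(x)=x_w$ and $\varphi=\pr_1$. The required identities and (S2) are immediate.

Consider the Cayley tree of $F'$, with an edge from $w$ to $sw$ for each generator $s$. The conditions defining $X'$ amount to one condition for each edge. Since $\pi$ and $g\rho$ are onto, any value at one vertex can be extended outwards along the tree. So every $\pr_w$ is onto.

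Fix $x\in X'$. The tree edge from $w$ to $sw$ determines a point $m$ of the move associated with $s$, namely $\rho_\beta(x_w)$ or $\rho(x_w)$. The two maps of that move send $m$ to $\pi(x_w)$ and $\pi(x_{sw})$. Call the tree edge \emph{pinned} if $\pi(x_{sw})\in Q$. In that case both $\pi(x_w)$ and $\pi(x_{sw})$ are in $\Sigma$. An unpinned tree edge determines an edge of the graph, and a path of unpinned tree edges determines a reduced walk. Let $N(x)=\{w:x_w\in X^*\}$.

\smallskip
\noindent\textbf{Claim 1.} \emph{The path between two elements of $N(x)$ contains no unpinned $t$-edge.}
\smallskip

Suppose it contains such an edge. Each element of $N(x)$ is joined, by a path without $t$-edges, to a vertex $w$ with $\pi(x_w)\in\Sigma$. So our edge lies on a path between two vertices of this kind. A shortest such path has no pinned edges. It determines a reduced walk which contradicts safety.

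\smallskip
\noindent\textbf{Claim 2.} \emph{Let $x,y\in X'$ and let $v,v'$ be adjacent, with $x_{v'}=y_{v'}$ and $x_v\ne y_v$. Then the edge between $v$ and $v'$ is an unpinned $t$-edge, $\pi(x_v)=\pi(y_v)$, and $v\in N(x)$.}
\smallskip

The edge is a $t$-edge because $F$ acts by bijections. If $v=tv'$, then $\pi(x_v)=\pi(y_v)$, and this point is not in $Q$ since $\pi$ is one-to-one over $Q$. If $v'=tv$, then $\rho(x_v)=\rho(y_v)$, and this point is not in $g^{-1}[Q]$. In both cases the edge is unpinned and $x_v,y_v$ lie in the same non-trivial fiber of $\pi$. Now apply (S3).

\smallskip
Suppose that $x\neq y$ and $x_w=y_w$. Applying Claim 2 to a vertex nearest to $w$ at which $x$ and $y$ differ, we see that $N(x)\ne\emptyset$, and Claim 1 shows that $w\notin N(x)$. Hence
\begin{equation}\label{unique}
\pr_w^{-1}(x_w)=\{x\}\quad\text{if }w\in N(x)\text{ or }N(x)=\emptyset.
\end{equation}
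In particular $\varphi$ is one-to-one over $X^*$. Also, every point of $X'$ is a fiber of some $\pr_w$. It is therefore a $G_\delta$-point, so $X'$ is first countable.

Let $\mathcal O_w$ consist of the preimages under $\pr_w$ of the non-empty open subsets of $X$. By \eqref{unique} and compactness, every non-empty open subset of $X'$ contains a member of some $\mathcal O_w$. If $v$ and $w$ are adjacent, then every member of $\mathcal O_w$ contains a member of $\mathcal O_v$; for a $t$-edge this holds because $\pi$ and $g\rho$ are irreducible. Following the path from $w$ to $1$, we conclude that $\varphi$ is irreducible.

If $x$ lies in a non-trivial fiber of $\pi\varphi$, then $N(x)\ne\emptyset$, by (S3) for $X$ and by \eqref{unique}. So the $F'$-orbit of $x$ meets $(\pi\varphi)^{-1}[\Sigma]$. This proves (S3) for $X'$.

Clause (1) holds since $\pr_w(x)=\varphi(w\cdot x)$. For (2), recall that $\varphi$ is one-to-one over the non-trivial fibers of $\pi$. So it is enough to bound the size of a non-trivial fiber $E$ of $\varphi$. Let $v$ be a vertex nearest to $1$ at which two members of $E$ differ. By Claim~2, $\pr_v[E]$ lies in one non-trivial fiber of $\pi$, and by \eqref{unique}, $\pr_v$ is injective on $E$. For (3), take $x,y\in X'$ with $x_1\ne y_1$ and $\rho(x_1)=\rho(y_1)$. Then $1\in N(x)$ and the edge from $1$ to $t$ is unpinned, so $t\notin N(x)$. Since $\pi(x_t)=\pi(y_t)$, (S3) gives $x_t=y_t$. Thus $\varphi(t\cdot x)=\varphi(t\cdot y)$.
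\end{proof}

We now describe the recursion which is used in both cases. Start with a system $X_0$ which has no moves and satisfies $|\Sigma|<\cont$. We build systems $X_\alpha$ for $\alpha\le\cont$, each extending the earlier ones.

At a limit ordinal $\delta$ take the inverse limit of the spaces, with the induced maps, and the union of the sets $\Sigma$. The map onto $C$ is irreducible, and $X_\delta\to X_\beta$ is one-to-one over $X_\beta^*$. A point in a non-trivial fiber of $X_\delta\to C$ projects into a non-trivial fiber of some $X_\beta\to C$, and hence into $X_\beta^*$. This gives (S3). It also shows that
\begin{equation}\label{settle}
\text{every point of $X_\delta$ is a fiber of $X_\delta\to X_\beta$ for some $\beta<\delta$.}
\end{equation}
So $X_\delta$ is first countable, and it is a system.

At step $\alpha<\cont$ we are given a countable dense set $D_\alpha\subseteq X_\alpha$. Add $\pi[D_\alpha]$ to $\Sigma$, which still has size less than $\cont$. Take a countable algebra of clopen subsets of $X_\alpha$ which contains the preimages of the clopen subsets of $C$ and a local base at each point of $D_\alpha$. Its Stone space $M$ gives a factorization $\pi=p\rho$ in which $p$ is irreducible and $\rho$ is one-to-one over $\rho[D_\alpha]$. We then have to do the following:
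\begin{quote}
$(\ast)$ Find a homeomorphism $g\colon M\to C$ such that $g[\rho[D_\alpha]]=Q$ and the move $(M,p,g)$ is safe.
\end{quote}
Once this is done, Lemma~\ref{extension} provides $X_{\alpha+1}$.

\begin{proposition}\label{recursion}
Suppose that $(\ast)$ can be carried out at every step, whatever sets $D_\alpha$ are given. Then these sets can be chosen so that $X_\cont$ is \CDH.
\end{proposition}

\begin{proof}
Each $X_\beta$ is an irreducible preimage of $C$, so it is separable. Being first countable, it has size $\cont$. By the usual bookkeeping we can assign to each $\beta<\cont$ and each countable dense $E\subseteq X_\beta$ a step $\alpha\ge\beta$ at which $D_\alpha$ is the preimage of $E$, provided that this preimage is countable. At all other steps let $D_\alpha=\pi^{-1}[Q]$.

Let $D\subseteq X_\cont$ be countable and dense. Since $\cont$ has uncountable cofinality, \eqref{settle} shows that $D$ is the full preimage of its image $E$ in some $X_\beta$ with $\beta<\cont$. If $\alpha$ is the step assigned to $E$, then in $X_\cont$ we have $D=(g_\alpha\rho_\alpha)^{-1}[Q]$. By (S1), $\gamma_\alpha[D]=\pi^{-1}[Q]$, and this set does not depend on $D$.
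\end{proof}

\section{Homeomorphisms controlled by slaloms}\label{control}

Let $H_n$, for $n<\omega$, be non-zero finite vector spaces over the two-element field. From now on
\[
H=\prod_nH_n,\qquad C=H\times2^\omega,
\]
and $Q$ is the set of points of $C$ both of whose components are eventually zero. For $z\in C$ we denote by $\bar z$ its component in $H$, and we write $z(n)$ and $z\res I$ for $\bar z(n)$ and $\bar z\res I$. A \emph{cylinder of level $n$} in $H$ or in $2^\omega$ is obtained by prescribing the first $n$ coordinates. A \emph{cone of level $n$} in $C$ is a product of two cylinders of level $n$. There are
\[
a_n=2^n\prod_{l<n}|H_l|
\]
cones of level $n$, and at most $2a_n$ cones of level at most $n$.

A \emph{slalom} is a sequence $S$ of sets $S_n\subseteq H_n$. It is \emph{small} if $|S_n|\le4(n+1)a_n$ for all $n$. A point $z$ of $C$ or $H$ \emph{hits $S$ on} $I\subseteq\omega$ if $z(n)\in S_n$ for some $n\in I$. Two points $z,z'$ are \emph{$S$-linked on $I$} if $z\res I=z'\res I$ or both hit $S$ on $I$. For finite $I$ this is a closed equivalence relation. If $\Pi$ is a partition of $\omega$ into finite intervals, we say that $(S,\Pi)$ \emph{absorbs} a slalom $R$ if every $I\in\Pi$ contains an $n$ with $R_n\subseteq S_n$. The \emph{endpoints} of $\Pi$ are the numbers $\min I$ for $I\in\Pi$.

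The first lemma is a version of the classical back-and-forth argument. What matters, here and in the next lemma, is that $R$ is chosen before $\Pi$.

\begin{lemma}\label{match}
For every countable dense $D\subseteq C$ there is a small slalom $R$ with the following property. Whenever $(S,\Pi)$ absorbs $R$, there is an autohomeomorphism $\sigma$ of $C$ such that $\sigma[D]=Q$ and, for all $z\in C$, the points $z$ and $\sigma(z)$ are $S$-linked on every $I\in\Pi$.
\end{lemma}

\begin{proof}
Enumerate $D$ and $Q$ in type $\omega$, and let $d_O$ and $q_O$ be their first elements in the cone $O$. Let $R_n$ consist of the values $d_O(n)$ and $q_O(n)$ for all cones $O$ of level at most $n$.

We recursively define a permutation $O\mapsto O'$ of the cones of level $n$ for each endpoint $n$ of $\Pi$. Let $I\in\Pi$ and let $O$ have level $\min I$. The subcones of level $\max I+1$ of $O$, and those of $O'$, are indexed by $\prod_{n\in I}(H_n\times2)$. Match them by the transposition which exchanges the indices given by $d_O$ and $q_{O'}$, or by the identity if these indices are equal.

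These permutations induce a homeomorphism $\sigma$. If $\sigma$ changes a point of $O$ on $I$, then the point and its image agree on $I$ with $d_O$ and $q_{O'}$ in some order, so both hit $S$ on $I$. The subcone containing $d_O$ is matched with the subcone containing $q_{O'}$, and these two points are again first in their subcones. Hence $\sigma(d_O)=q_{O'}$. Every point of $D$ or $Q$ is first in all sufficiently small cones around it, so $\sigma[D]=Q$.
\end{proof}

Next we replace an irreducible map by a homeomorphism. For $p\colon M\to C$, let $Y(p)$ be the set of points of $C$ with non-trivial fibers.

\begin{lemma}\label{open}
Let $M$ be a zero-dimensional metric compactum and let $p\colon M\to C$ be irreducible. There is a small slalom $R$ with the following property. Suppose that $(S,\Pi)$ absorbs $R$ and that each point of $Y(p)$ hits $S$ on almost all $I\in\Pi$. Then there is a homeomorphism $h\colon M\to C$ such that, for all $m\in M$, the points $p(m)$ and $h(m)$ are $S$-linked on every $I\in\Pi$.
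\end{lemma}

\begin{proof}
Enumerate the non-empty clopen subsets of $M$ as $U_i$, $i<\omega$. The set $G_i=C\setminus p[M\setminus U_i]$ is open, and it is a dense subset of $p[U_i]$ by irreducibility. The set $Z_i=p[U_i]\setminus G_i$ is a compact subset of $Y(p)$. For every cone $O$ which meets $p[U_i]$, pick $y_{i,O}\in O\cap G_i$. Let $R_n$ consist of the values $y_{i,O}(n)$, where $i\le n$ and $O$ has level at most $n$.

Write $\bar p(m)=\overline{p(m)}$. For $j<\omega$ we construct a map $\psi_j\colon M\to H$, a finite clopen partition $\mathcal U_j$ of $M$, and cylinders $A_U\subseteq H$ and $B_U\subseteq2^\omega$ for $U\in\mathcal U_j$, such that:
\begin{itemize}
\item[(a)] $\psi_j-\bar p$ is locally constant and its values are eventually zero.
\item[(b)] $\psi_j(m)$ and $p(m)$ are $S$-linked on every $I\in\Pi$.
\item[(c)] The boxes $A_U\times B_U$, for $U\in\mathcal U_j$, partition $C$, and $\psi_j[U]=A_U$.
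\item[(d)] Every $U'\in\mathcal U_{j+1}$ has diameter less than $2^{-j}$ and lies in some $U\in\mathcal U_j$ with $A_{U'}\subsetneq A_U$ and $B_{U'}\subsetneq B_U$.
\end{itemize}
Start with $\psi_0=\bar p$ and $\mathcal U_0=\{M\}$. At step $j+1$, fix $U\in\mathcal U_j$ and partition it into clopen pieces of diameter less than $2^{-j}$ on which $\psi_j-\bar p$ is constant. Let $U_i$ be one of the pieces and let $c$ be the constant. We first modify $\psi_j$ so that the image of $U_i$ becomes open.

Let $z\in Z_i$. Choose an endpoint $n$ of $\Pi$, greater than $i$ and than the level of $A_U$, such that $c$ vanishes from $n$ on and $z$ hits $S$ on all intervals of $\Pi$ from $n$ on. Let $y=y_{i,O}$, where $O$ is the cone of level $n$ around $z$. Choose an endpoint $n'>n$ such that the cone $P_z\times V_z$ of level $n'$ around $y$ is contained in $G_i$. Let $v_z\in H$ be equal to $\bar z-\bar y$ on $[n,n')$ and zero elsewhere. Then $P_z+v_z$ is the cylinder of level $n'$ around $\bar z$.

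By compactness there is a finite $E\subseteq Z_i$ such that the sets $P_z+v_z$, for $z\in E$, cover the projection of $Z_i$ to $H$. Choose pairwise disjoint non-empty clopen sets $V'_z\subseteq V_z$, for $z\in E$, whose union contains no $V_z$ with $z\in E$. Put $\psi_{j+1}=\psi_j+v_z$ on $p^{-1}[P_z\times V'_z]$ for $z\in E$, and $\psi_{j+1}=\psi_j$ on the rest of $U_i$.

Condition (a) is clear. Where $v_z$ is added, the only change is that $y\res[n,n')$ is replaced by $z\res[n,n')$. Both $y$ and $z$ hit $S$ on each interval of $\Pi$ inside $[n,n')$; for $y$ this follows from absorption. So (b) is preserved. Removing the boxes $P_z\times V'_z$ from $G_i$ does not change its projection to $H$. Therefore
\[
\psi_{j+1}[U_i]=c+\Bigl(\{\bar x:x\in G_i\}\cup\bigcup_{z\in E}(P_z+v_z)\Bigr),
\]
and $\psi_j[U_i]\subseteq\psi_{j+1}[U_i]\subseteq A_U$.

Moreover, every value of $\psi_{j+1}$ on $U_i$ is attained on a set $p^{-1}[P\times V]$ on which $\psi_{j+1}-\bar p$ is constant, where $P\times V\subseteq G_i$ is a cone. The image of such a set is a cylinder, so finitely many of these images cover $\psi_{j+1}[U_i]$. Do this for all pieces $U_i$ of $U$, and partition $A_U$ into cylinders $A$ of one level, greater than the levels of all these images. If $U_i\cap\psi_{j+1}^{-1}[A]$ is non-empty, then $A$ lies in the image of one of the chosen sets $p^{-1}[P\times V]\subseteq U_i$. By halving $V$ we can split $U_i\cap\psi_{j+1}^{-1}[A]$ into two clopen sets, each of which is mapped onto $A$. The resulting sets are the members of $\mathcal U_{j+1}$ inside $U$. Each $A$ is the image of at least two of them. Partition $B_U$ into as many cylinders $B$ as there are members with image $A$, and assign the boxes $A\times B$ to these members. This completes the construction.

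Let $h(m)$ be the unique point which lies in $A_U\times B_U$ whenever $m\in U\in\bigcup_j\mathcal U_j$. By (c) and (d), $h$ is a homeomorphism and $\overline{h(m)}=\lim_j\psi_j(m)$. The conclusion follows from (b).
\end{proof}

The last tool perturbs a homeomorphism without affecting the preimage of $Q$.

\begin{lemma}\label{twist}
Let $\mathcal J$ be an infinite family of pairwise disjoint finite intervals. There are a family of cones, called \emph{active}, and an injection $O\mapsto J(O)$ from this family into $\mathcal J$ such that:
\begin{enumerate}
\item Every $z\in C\setminus Q$ lies in infinitely many active cones.
\item For $J\in\mathcal J$ let $\theta_J$ be any permutation of $\prod_{n\in J}H_n$. Let $k(z)$ be obtained from $z$ by applying $\theta_{J(O)}$ to $z\res J(O)$ for every active cone $O$ containing $z$. Then $k$ is an autohomeomorphism of $C$ and $k[Q]=Q$.
\end{enumerate}
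\end{lemma}

\begin{proof}
Assign distinct intervals $J(O)\in\mathcal J$ to all cones, so that $\min J(O)$ is at least the level of $O$. Recursively, call a cone $O$ of level $n+1$ active if the $n$-th coordinate it prescribes, as an element of $H_n\times2$, is non-zero, and $n\notin J(O')$ for all active $O'\supsetneq O$. The cone of level $0$ is not active. If $z\notin Q$ were in only finitely many active cones, a sufficiently late non-zero coordinate of $z$ would produce another one. This proves (1).

Whether $\theta_J$ is applied to $z$ depends only on the coordinates of $z$ below $\min J$. So $k$ is continuous and can be inverted recursively. A point of $Q$ lies in finitely many active cones, so $k[Q]\subseteq Q$. If $z$ lies in an active cone of level $n+1$, then $k$ does not change the $n$-th coordinate of $z$, which is non-zero. By (1), $k[C\setminus Q]\subseteq C\setminus Q$.
\end{proof}

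We call $k$ a \emph{twist}. The active cones and their intervals do not depend on the permutations $\theta_J$.

\section{Compact \CDH{} spaces from small covers}

\begin{theorem}\label{retract}
Assume {\rm(A)}. Then every separable first countable zero-dimensional compactum $K$ is homeomorphic to a retract of a first countable zero-dimensional \CDH{} compactum.
\end{theorem}

The plan is to find a large supply of moves whose graph has no cycles. Choose the spaces $H_n$ so that $|H_n|>2^na_n$, and fix non-zero vectors $e_n\in H_n$. Call a slalom $S$ \emph{summable} if $\sum_n|S_n|/|H_n|<\infty$. Given countably many summable slaloms, the union of suitable tails of them is again summable.

Code the subsets of $H_n$ of size at most $4(n+1)a_n$ by the integers below some $f(n)$. Apply (A) to $f$, and in each narrow set take the union of the sets coded by each $s_n$. After repeating each narrow set uncountably often, we obtain summable slaloms $R^\xi$ and infinite sets $T_\xi$, for $\xi<\omega_1$, with this property: for every small slalom $R$ there are uncountably many $\xi$ such that $R_n\subseteq R^\xi_n$ for all $n\in T_\xi$.

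By recursion on $\xi<\omega_1$ we define summable slaloms $S^\xi$ and $\hat S^\xi$ and an interval partition $\Pi^\xi$. First choose $S^\xi$ and $\Pi^\xi$ so that:
\begin{itemize}
\item[(i)] $R^\xi_n\cup\{0\}\subseteq S^\xi_n=S^\xi_n+e_n$ for all $n$, and every interval of $\Pi^\xi$ meets $T_\xi$.
\item[(ii)] If $\eta<\xi$, then $\hat S^\eta_n\subseteq S^\xi_n$ for almost all $n$, and almost all intervals of $\Pi^\xi$ are unions of intervals of $\Pi^\eta$.
\end{itemize}
For $\Pi^\xi$ we use a sufficiently sparse pseudo-intersection of the earlier sets of endpoints. By (i), every small slalom will be absorbed by $(S^\xi,\Pi^\xi)$ for uncountably many $\xi$.

For $J\in\Pi^\xi$ let $\delta_J=\sum_{n\in J}|S^\xi_n|/|H_n|$, and call $J$ \emph{good} if $\delta_J\le1/2$. Almost all $J\in\Pi^\xi$ are good. Let $J$ be good, let $l=\min J$, and let $B_J$ be the set of blocks $w\in\prod_{n\in J}H_n$ which hit $S^\xi$. The set $B_J$ has density at most $\delta_J$. Its complement is the product $\prod_{n\in J}(H_n\setminus S^\xi_n)$, of density at least $1/2$. So there is a set $B'_J$ of blocks, disjoint from $B_J$ and of the same size, whose $l$-th coordinates lie in a set $E_J$ with $|E_J|\le2\delta_J|H_l|+1$. Put $\hat S^\xi_l=S^\xi_l\cup E_J\cup(E_J+e_l)$. At the coordinates $n$ which do not begin a good interval, put $\hat S^\xi_n=S^\xi_n$. Then $\hat S^\xi$ is summable, and the recursion is complete.

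For a good $J\in\Pi^\xi$ and $n\in J$, let $\theta^\xi_{J,n}$ be the following permutation of the blocks on $J$. First exchange $B_J$ with $B'_J$, fixing all other blocks, and then add $e_n$ to the $n$-th coordinate. For every block $w$, one of the following holds:
\begin{itemize}
\item[(T1)] Neither $w$ nor $\theta^\xi_{J,n}(w)$ hits $S^\xi$, and they differ exactly by $e_n$ in the $n$-th coordinate.
\item[(T2)] Exactly one of $w$ and $\theta^\xi_{J,n}(w)$ hits $S^\xi$, and both hit $\hat S^\xi$.
\end{itemize}

Take an almost disjoint family $\{A^\xi:\xi<\omega_1\}$ of infinite subsets of $\omega$. By shrinking its members we may assume that $A^\xi$ meets only good intervals of $\Pi^\xi$, each in at most one point. Let $\mathcal A^\xi$ be an almost disjoint family of $\cont$ infinite subsets of $A^\xi$. We say that its members have \emph{rank} $\xi$. For $A\in\mathcal A^\xi$ let $k_A$ be the twist defined from the intervals $J\in\Pi^\xi$ which meet $A$ and the permutations $\theta^\xi_{J,n}$, where $J\cap A=\{n\}$.

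\begin{definition}
Let $A$ have rank $\xi$. A move $(M,p,g)$ has \emph{type $A$} if $g=k_Ah$, where for every $m\in M$ the points $p(m)$ and $h(m)$ are $S^\xi$-linked on almost all $I\in\Pi^\xi$.
\end{definition}

We record two consequences of (ii), for $\eta<\xi$.
\begin{itemize}
\item[(iii)] Points which are $S^\eta$-linked on almost all $I\in\Pi^\eta$ are $S^\xi$-linked on almost all $I\in\Pi^\xi$.
\item[(iv)] Let $A$ have rank $\eta$ and let $z\in C$. For almost all $I\in\Pi^\xi$, either both $z$ and $k_A(z)$ hit $S^\xi$ on $I$, or neither does and they agree on $I\setminus A$.
\end{itemize}
For (iv), write $I$ as a union of intervals of $\Pi^\eta$. If (T2) occurs on one of them, both points hit $\hat S^\eta$, and hence $S^\xi$, on $I$. Otherwise they differ on $I$ only by vectors $e_n$ with $n\in A$, and these do not affect hitting $S^\xi$.

\begin{lemma}\label{forest}
The graph of a family of moves of pairwise distinct types has no cycles.
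\end{lemma}

\begin{proof}
Suppose there is a cycle. Choose one of its edges whose type $A$ has the largest rank $\xi$. Say it is given by the point $m$ of the move $(M,p,k_Ah)$, and let $z=h(m)$. Since $k_A(z)\notin Q$, we have $z\notin Q$. So we can choose a cone $O\ni z$, active for $k_A$, of level as large as we wish. Let $J=J(O)$ and $J\cap A=\{n\}$. Call two points \emph{alike} if both hit $S^\xi$ on $J$, or if neither does and their values at $n$ are equal. This is an equivalence relation. By (T1) and (T2), $z$ and $k_A(z)$ are not alike.

Consider any edge of the cycle, given by a point $m'$ of a move $(M',p',k_{A'}h')$, and let $z'=h'(m')$. If the level of $O$ is large enough, then $p'(m')$ and $z'$ are alike, by the definition of type and (iii). We claim that $z'$ and $k_{A'}(z')$ are also alike, unless this is the chosen edge.

If $A'=A$, then $z'\ne z$. So we may assume that $z'\notin O$, and then $k_A$ does not change $z'$ on $J$. If $A'\ne A$, we may assume that $n\notin A'$, by almost disjointness. In case $A'$ has rank $\xi$, it follows that $A'\cap J=\emptyset$, so $k_{A'}$ changes nothing on $J$. In case $A'$ has smaller rank, the claim follows from (iv).

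Going around the cycle, we conclude that $z$ and $k_A(z)$ are alike, a contradiction.
\end{proof}

Call a subset of $C$ \emph{bounded} if there is a $\xi$ such that each of its points hits $S^\xi$ on almost all $I\in\Pi^\xi$. By (ii) every larger $\xi$ then works as well, so the bounded sets form a $\sigma$-ideal. If a move $(M,p,g)$ has a type, then (iii) and (iv) show that for $E\subseteq M$,
\begin{equation}\label{bounded}
p[E]\text{ is bounded if and only if }g[E]\text{ is bounded.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{retract}]
Fix $z_0\in C\setminus Q$ with $\bar z_0=0$, and partition $C\setminus\{z_0\}$ into non-empty clopen subsets $C_n$ of $C$. Let $(x_n)$ list a countable dense subset of $K$, each point infinitely often. Put
\[
X_0=(\{z_0\}\times K)\cup\bigcup_n(C_n\times\{x_n\}).
\]
This is a closed subspace of $C\times K$ which retracts onto $\{z_0\}\times K$. The projection $\pi\colon X_0\to C$ is irreducible. With $\Sigma=Q\cup\{z_0\}$ we have a system without moves.

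We carry out the recursion of Section~\ref{lifting} with moves of pairwise distinct types. We also maintain that
\[
\partial U=\pi[U]\cap\pi[X_\alpha\setminus U]
\]
is bounded for every clopen $U\subseteq X_\alpha$. This is true in $X_0$, because $\{z_0\}$ is bounded. It persists at limit steps, where every clopen set is a preimage of an earlier one.

Let $D_\alpha$, $M$, $p$ and $\rho$ be as in $(\ast)$. The set $Y(p)$ is the union of the countably many sets $\partial\rho^{-1}[U]$ with $U\subseteq M$ clopen, so it is bounded. Hence Lemma~\ref{open} applies to $(S^\eta,\Pi^\eta)$ for some $\eta$, and gives a homeomorphism $h\colon M\to C$. Next, apply Lemma~\ref{match} to $h[\rho[D_\alpha]]$ and to $(S^\xi,\Pi^\xi)$ for a suitable $\xi>\eta$, obtaining $\sigma$. For each of the $\cont$ sets $A\in\mathcal A^\xi$ which have not yet been used, $(M,p,k_A\sigma h)$ is a move of type $A$, and $k_A\sigma h$ maps $\rho[D_\alpha]$ onto $Q$.

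Form the graph of the old moves together with all of these candidates. By Lemma~\ref{forest} there is at most one reduced walk from one point of $\Sigma$ to another. So at most $|\Sigma|<\cont$ candidates have an edge on such a walk. Any other candidate is safe. This accomplishes~$(\ast)$.

It remains to check the boundedness condition in $X_{\alpha+1}$. The clopen sets $U$ with $\partial U$ bounded form a Boolean algebra, which contains the preimages of the clopen subsets of $X_\alpha$. For $\beta\le\alpha$, (S1) gives
\[
\partial\gamma_\beta[U]\subseteq g_\beta[p_\beta^{-1}[\partial U]]
\qquad\text{and}\qquad
\partial\gamma_\beta^{-1}[U]\subseteq Y(p_\beta)\cup p_\beta[g_\beta^{-1}[\partial U]].
\]
Indeed, two points with the same image under $\pi\gamma_\beta$ have the same image under $\rho_\beta$. So do two points with the same image under $\pi$, unless that image is in $Y(p_\beta)$. Each $Y(p_\beta)$ is bounded, so by \eqref{bounded} our algebra is invariant under the group. By Lemma~\ref{extension}(1) it contains all clopen sets.

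By Proposition~\ref{recursion} we can make $X_\cont$ \CDH. The map $X_\cont\to X_0$ is one-to-one over $\{z_0\}\times K\subseteq X_0^*$. So the preimage of this set is a copy of $K$ and a retract of $X_\cont$.
\end{proof}

Together with the theorem of Arhangel'skii and van Mill that \CDH{} compacta are first countable if $2^\omega<2^{\omega_1}$, this gives two characterizations.

\begin{corollary}
Let $K$ be a zero-dimensional compactum.
\begin{enumerate}
\item Assume $\cof(\mathcal N)=\omega_1$ and $2^\omega<2^{\omega_1}$. Then $K$ is a retract of a \CDH{} compactum if and only if it is separable and first countable.
\item Assume \CH. Then $K$ embeds in a \CDH{} compactum if and only if it is first countable.
\end{enumerate}
\end{corollary}

\begin{proof}
Only the sufficiency in (2) needs an argument. By Arhangel'skii's inequality a first countable compactum $K$ has size, and hence weight, at most $\cont=\omega_1$. By Parovi\v{c}enko's theorem \cite{parovicenko}, every compactum of weight at most $\omega_1$ is the remainder of a compactification of $\omega$. The compactification $\omega\cup K$ is separable and zero-dimensional, and its points are $G_\delta$. So Theorem~\ref{retract} applies to it.
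\end{proof}

\begin{corollary}
Assume {\rm(A)}. Then there are $2^\cont$ pairwise non-homeomorphic \CDH{} compacta of weight $\cont$.
\end{corollary}

\begin{proof}
The set $Y$ can be recovered from the natural map $\mathbb A(Y)\to2^\omega$, and a separable space has at most $\cont$ continuous maps into $2^\omega$. So the spaces $\mathbb A(Y)$ with $|Y|=\cont$ fall into $2^\cont$ homeomorphism types. Each of them embeds in a first countable \CDH{} compactum. Such a compactum has weight $\cont$ and only $\cont$ separable closed subspaces.
\end{proof}

\section{Compact \CDH{} spaces from large covers}

Under (B) we do not exclude cycles. Instead, we arrange that new walks from $\Sigma$ can neither reach a cycle nor return to $\Sigma$.

\begin{theorem}\label{large}
Assume {\rm(B)} and $\cont>\omega_1$. Then there is a first countable zero-dimensional \CDH{} compactum of weight $\cont$ which admits an at most two-to-one continuous map onto the Cantor set.
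\end{theorem}

Fix $f$ with $\kappa(f)=\cont$. Recall that $a_n$ depends only on the spaces $H_l$ with $l<n$. So we can recursively choose integers $l_0<l_1<\cdots$ and spaces $H_n=H'_n\oplus H''_n$ such that
\[
l_n\ge2^{2^na_n},\qquad |H'_n|\ge f(l_n),
\]
and $H''_n$ has a basis of vectors $e(s,O)$ indexed by all $s\in2^n$ and all cones $O$ of level $n$.

\begin{lemma}\label{escape}
Let $\mathcal L$ be a family of fewer than $\cont$ pairs $(L,T)$, where $T\subseteq\omega$ is infinite and $L$ is a sequence of linear subspaces $L_n\subseteq H'_n$ with $\dim L_n\le2^na_n$ for almost all $n$. Then there is an $r\in\prod_nH'_n$ such that, for every $(L,T)\in\mathcal L$, there are infinitely many $n\in T$ with $r(n)\notin L_n$.
\end{lemma}

\begin{proof}
Identify $f(l_n)$ with a subset of $H'_n$. For $(L,T)\in\mathcal L$ and all large $j$, the set
\[
\{x:x(l_n)\in L_n\text{ for all }n\in T\text{ with }n\ge j\}
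\]
is narrow. Take $x\in\prod_nf(n)$ outside all these sets, and put $r(n)=x(l_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large}]
Order $C$ as the Cantor set in the real line. Let $Y\subseteq C\setminus Q$ be a set of $\omega_1$ points, each of which is a limit from both sides. Let $X_0=\mathbb A(Y)$ be the ordered compactum obtained by replacing each point of $Y$ with two consecutive points. With its natural map onto $C$ and with $\Sigma=Q\cup Y$, this is a system without moves.

We carry out the recursion of Section~\ref{lifting}. By Lemma~\ref{extension}(2), and since this property passes to inverse limits, all maps $X_\alpha\to C$ are at most two-to-one. No $X_\alpha$ is metrizable, because $X_0$ is not. So by Lemma~\ref{extension}(3) the clopen algebra grows at every step, and the separable space $X_\cont$ has weight $\cont$. By Proposition~\ref{recursion}, we only have to accomplish $(\ast)$.

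Fix distinct $s_\alpha\in2^\omega$ for $\alpha<\cont$. Let $O_n(z)$ be the cone of level $n$ around $z$. Define $\tau_\alpha\colon C\to C$ by leaving the component in $2^\omega$ unchanged and putting
\[
\tau_\alpha(z)(n)=z(n)+e(s_\alpha\res n,O_n(z)).
\]
The added vector depends only on earlier coordinates, so $\tau_\alpha$ is a homeomorphism. Apply Lemma~\ref{twist} twice, to the singletons of even numbers and to the singletons of odd numbers. For $r\in\prod_nH'_n$, let $k_r$ and $k'_r$ be the two resulting twists in which $\theta_{\{n\}}$ is addition of $r(n)$. For $z\notin Q$, let $T(z)$ be the set of all $n$ such that $\{n\}=J(O)$ for some active cone $O\ni z$ of the even twist. Define $T'(z)$ likewise for the odd twist. These sets are infinite and do not depend on $r$.

Let $D_\alpha$, $M$, $p$ and $\rho$ be as in $(\ast)$, and let $\Pi$ be the partition of $\omega$ into singletons. The set $Y(p)$ is $F_\sigma$. By (S3) it has size at most $|X_\alpha^*|<\cont$, so it is countable. Enumerate it, and enlarge the $n$-th set of the slalom of Lemma~\ref{open} by the values at $n$ of the first $n$ points of $Y(p)$. That lemma then gives a homeomorphism $h_\alpha\colon M\to C$. Lemma~\ref{match} gives a homeomorphism $\sigma_\alpha$ which maps $\tau_\alpha h_\alpha\rho[D_\alpha]$ onto $Q$. Let $S^\alpha$ be the union of the two slaloms used. Then $|S^\alpha_n|\le9(n+1)a_n$, and
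\begin{equation}\label{steps}
\begin{gathered}
\text{for each pair $(z,z')$ of the form $(p(m),h_\alpha(m))$ or $(z,\sigma_\alpha(z))$ and each $n$,}\\
\text{either $z(n)=z'(n)$ or both $z(n)$ and $z'(n)$ are in $S^\alpha_n$.}
\end{gathered}
\end{equation}
We will put
\[
g=(k'_r)^{-1}k_r\sigma_\alpha\tau_\alpha h_\alpha
\]
for a suitable $r=r_\alpha$, the earlier moves having been defined in the same way. For every $r$ we have $g[\rho[D_\alpha]]=Q$. We think of the edge given by $m\in M$ as subdivided into five \emph{steps}: from $p(m)$ to $h_\alpha(m)$, and then along $\tau_\alpha$, $\sigma_\alpha$, $k_r$ and $(k'_r)^{-1}$. The old edges are subdivided likewise.

Let $W$ be the set of points joined to $\Sigma$ by a walk of old edges. Each vertex is incident with at most three edges of each move, so $|W|<\cont$. Put
\[
W'=\bigl(W\cup\sigma_\alpha\tau_\alpha h_\alpha[p^{-1}[W]]\bigr)\setminus Q.
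\]
For $q,q'\in\Sigma$ and a finite $E\subseteq\alpha$, let $L_n(q,q',E)$ be the projection to $H'_n$ of the span of
\[
\{q(n),q'(n)\}\cup S^\alpha_n\cup\bigcup_{\beta\in E}\bigl(S^\beta_n\cup\{r_\beta(n)\}\bigr).
\]
Its dimension is at most $2^na_n$ for almost all $n$. Let $r$ be given by Lemma~\ref{escape} for all pairs formed by one of these sequences and a set $T(z)$ or $T'(z)$ with $z\in W'$. We show that the resulting move is safe.

Suppose that a reduced walk from $q\in\Sigma$ to $q'\in\Sigma$ uses a new edge. Let $E$ be the set of indices of the old moves it uses, and let $L_n=L_n(q,q',E)$. Let $\varepsilon$ be its first new edge, given by $m\in M$. The walk enters $\varepsilon$ at a point of $W$. If it traverses $\varepsilon$ forwards, put $z=\sigma_\alpha\tau_\alpha h_\alpha(m)$ and $T=T(z)$, and call the step of $\varepsilon$ between $z$ and $k_r(z)$ \emph{critical}. If it traverses $\varepsilon$ backwards, put $z=g(m)$ and $T=T'(z)$, and call the step of $\varepsilon$ between $z$ and $k'_r(z)$ critical. In both cases $z\in W'$. So there are arbitrarily large $n\in T$ with $r(n)\notin L_n$. Take one so large that:
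\begin{itemize}
\item[(a)] Among the twist steps of the new edges of the walk, only the critical step changes the $n$-th coordinate.
\item[(b)] The $\tau$-steps of distinct edges of the walk add distinct basis vectors of $H''_n$.
\end{itemize}
For (a), the twist of the other parity does not change the $n$-th coordinate. The twist of the same parity changes it only on one cone around $z$, and at the other new edges of the walk this twist is applied to points different from $z$. For large $n$ these points are outside that cone. For (b), distinct edges either belong to distinct moves or have their $\tau$-steps at distinct points.

Call a point $x\in C$ \emph{inner} if the $H'_n$-component of $x(n)$ lies in $L_n$, and \emph{outer} otherwise. Both $q$ and $q'$ are inner. By \eqref{steps}, (a) and the definition of $L_n$, the two ends of a non-critical step of the walk are both inner or both outer. The ends of the critical step differ at $n$ by $r(n)$, so they are not both inner.

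Thus the first crossing of the critical step leads from its inner end to its outer end. The walk ends at an inner point, so it crosses the critical step again, and the next crossing starts at the outer end. In other words, the second traversal of $\varepsilon$ is opposite to the first. Between the two traversals there is a closed reduced walk of positive length, all of whose points, including the subdivision points, are outer. It contains a cycle.

By \eqref{steps}, the $h$-steps and $\sigma$-steps of this cycle do not change the $n$-th coordinate, since their ends are outer. Its twist steps do not change the $H''_n$-component. So the vectors added by its $\tau$-steps sum to zero. By (b) they are distinct members of a basis, which is a contradiction.
\end{proof}

We can now put the two cases together.

\begin{theorem}\label{main}
If $\cont\le\omega_2$, then there is a first countable zero-dimensional \CDH{} compactum of weight $\cont$. The same is true if $\cof(\mathcal N)=\omega_1$, if $\cov(\mathcal M)=\cont$, or if $\cov(\mathcal N)=\cont$.
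\end{theorem}

\begin{proof}
By Lemma~\ref{cases}, (A) or (B) holds. If (A) holds, apply Theorem~\ref{retract} to the double arrow space, which has weight $\cont$. If (A) fails, then $\cont>\omega_1$ and Theorem~\ref{large} applies.
\end{proof}

A model with no \CDH{} compactum of weight $\cont$ would therefore have to satisfy $\cont\ge\omega_3$ and $\omega_1<\kappa(f)<\cont$ for some $f$. What remains of the question from \cite{HHvM} is the following.

\begin{question}
Is there a \CDH{} compactum of weight $\cont$ when both (A) and (B) fail?
\end{question}

The proof of Theorem~\ref{large} uses that the fibers over $C$ are small, so it does not yield the conclusion of Theorem~\ref{retract}.

\begin{question}
Does ZFC prove that the double arrow space embeds in a \CDH{} compactum?
\end{question}

\end{document}
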